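\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\zero}{{\mathbf{0}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}

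\begin{document}

\title{\textbf{The linear span of generalized Hadamard codes\\
and a question of Assmus and Key}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A question going back to Assmus and Key asks whether the span of every binary
Hadamard code of length $2^t$ contains a copy of the first order Reed--Muller
code of that length.  In this paper, we show that the answer is negative, also
for generalized Hadamard (GH) codes over $\mathbb{Z}_p$, and that only a
bounded part of the Reed--Muller code can be guaranteed.  For every prime $p$
and every $t\geq164$, there is a GH code of length $p^t$ and rank at most
$(2p+5)t$ whose span contains no subspace of dimension greater than $64$ with
all nonzero weights equal to $p^{t-1}(p-1)$.  For $p=2$, we determine the
rank at which the property first fails.  It holds up to rank $t+3$, and we give
an explicit counterexample of rank $t+4$ for every $t\geq6$.  We also prove
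that the property holds for the recursively constructed
$\mathbb{Z}_{p^s}$-linear GH codes, and that it fails for other
$\mathbb{Z}_{p^s}$-linear GH codes, for every $p$ and every $s\geq3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout the paper, $p$ is a prime, and $\Z_{p^s}$ stands for the integers
modulo $p^s$.  By a code of length $N$, we mean a subset $C$ of $\Z_p^N$
containing the zero vector $\zero$.  We write $\one$ for the vector whose
entries are all $1$, and $\wt(\ww)$ for the Hamming weight of $\ww$.  The
subspace generated by $C$ is its span $\langle C\rangle$, and
$\rank(C)=\dim\langle C\rangle$.  As in \cite{Bhunia}, two codes are
equivalent when one is obtained from the other by permuting the coordinates,
multiplying them by nonzero constants and adding a fixed vector.

A vector over $\Z_p$ is balanced if all the elements of $\Z_p$ occur equally
often among its entries.  A square matrix over $\Z_p$ is a generalized Hadamard
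(GH) matrix if the difference of any two of its rows is balanced.  If $H$ is
such a matrix, of order $N$, we subtract a fixed row from all the rows and
then add all the multiples of $\one$.  The $pN$ resulting vectors form the GH
code $C_H$ \cite{DRV}.  For $p=2$, these are the binary Hadamard codes, and
$\langle C_H\rangle$ is the binary code of the associated Hadamard $3$-design
\cite{AKbook}.  Up to a permutation of the coordinates, the only linear GH code
of length $p^t$ is the first order Reed--Muller code $R_t$, which consists of
the affine functions on $\Z_p^t$.  Hence, every other GH code of that length
has rank greater than $t+1$.  In the language of designs, the binary case of
this fact is the theorem of Hamada and Ohmori \cite{HO}.

The span is one of the main tools in the classification of GH codes, and most
of the known results concern its dimension.  The possible ranks are studied
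in \cite{PRV05} for binary codes and in \cite{DRV} for other alphabets.
Special attention has been paid to the $\Z_{p^s}$-linear GH codes, that is, to
the GH codes which are Gray map images of subgroups of $\Z_{p^s}^n$.  The
$\Z_4$-linear ones are classified in \cite{Krotov,PRV06}.  A recursive family
$H^{t_1,\dots,t_s}$ of $\Z_{p^s}$-linear GH codes is constructed in
\cite{FVV,BFV}.  Recently, Bhunia \cite{Bhunia} has classified this family up
to equivalence, and Wang and Shi \cite{WS} have expressed the rank of its
binary members as a polynomial in $t_1,\dots,t_s$.

Less is known about what the span has to contain.  The following question goes
back, for $p=2$, to the work of Assmus and Key on the codes of Hadamard designs
\cite{AK,AKbook}.
\begin{quote}
\emph{Does the span of every GH code of length $p^t$ contain a copy of $R_t$?}
\end{quote}
Here, a copy of $R_t$ is a code equivalent to $R_t$.  A positive answer would
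make the linear code the smallest span with respect to inclusion, and not only
with respect to dimension.  Carpenter and Key \cite{CK} proved that the answer
is positive for the Hadamard designs arising from regular hyperovals.  To the
best of our knowledge, no counterexample was known.

In this paper, we answer the question for every prime $p$.  To measure how much
of $R_t$ is present, we use the simplex dimension $\sigma(C)$ of a code $C$ of
length $N$.  It is the largest dimension of a subspace of $\langle C\rangle$
whose nonzero vectors all have weight $N(p-1)/p$.  For a GH code of length
$p^t$, we have $\sigma(C)\leq t$, and equality holds if the span contains a
copy of $R_t$.

Our main result, Theorem \ref{thm:main}, says that $\sigma(C)$ need not grow
with the length at all.  For every prime $p$ and every $t\geq164$, there is a
GH code $C$ of length $p^t$ with
$$
\sigma(C)\leq64\quad\text{and}\quad\rank(C)\leq(2p+5)t.
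$$
We have not tried to optimize these constants.  We also locate the failure in
two other ways.  For $p=2$, the span contains a copy of $R_t$ whenever the rank
is at most $t+3$, and Theorem \ref{thm:binary} gives an explicit counterexample
of rank $t+4$ for every $t\geq6$.  The first of these has length $64$.  For
every $p$, the span of each code $H^{t_1,\dots,t_s}$ contains a copy of $R_t$,
but Theorem \ref{thm:additive} gives explicit $\Z_{p^s}$-linear counterexamples
for every $s\geq3$.

All our codes are obtained by gluing GH matrices which have the same set of
rows.  This idea is borrowed from the work on Fuglede's conjecture, where sets
with a common tiling complement, or with a common spectrum, are placed in
different layers of a larger group.  It is due to Kolountzakis and Matolcsi
\cite{KM}, and it is also used in \cite{FMM,Zhang}.  A GH matrix of rank $d$ is
the same thing as a spectral pair in $\Z_p^d$, a point of view used by Tao
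\cite{Tao}, and Corollary \ref{cor:spectral} restates our main result in these
terms.  Gluing $p^c$ layers along a linear code leaves a subspace of the
required kind of dimension $c$, so more is needed for Theorem \ref{thm:main}.
We use three gluings in different directions, together with a family of
polynomial permutations which spans a space of dimension $O(pt)$.  The
subspaces which have the right weights by accident are then removed by a
random choice, through an estimate of Littlewood--Offord type
\cite{Erdos,Halasz}.

Section \ref{sec:prelim} contains the background on GH codes and on the Gray
map.  In Section \ref{sec:sigma}, we define the simplex dimension.  In Section
\ref{sec:positive}, we treat the cases where the answer is positive.  In
Sections \ref{sec:binary} and \ref{sec:additive}, we construct the binary
counterexamples of smallest rank and the $\Z_{p^s}$-linear counterexamples.  In
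Section \ref{sec:perm}, we study the family of permutations, and in Section
\ref{sec:main}, we prove the main result.  Section \ref{sec:conclusions} lists
some questions which remain open.

\section{Preliminaries}\label{sec:prelim}

In this section, we give two descriptions of the span of a GH code, and we
recall the constructions that we will use.

For a finite set $Y$, let $\cD(Y)$ be the space of all $\xi\in\Z_p^Y$ with
$\sum_y\xi_y=0$.  For a map $f$ from $Y$ to a vector space over $\Z_p$, we put
$$
\xi(f)=\sum_{y\in Y}\xi_yf(y).
$$
Let $H$ be a GH matrix with rows indexed by $Y$, and regard its columns as
maps $f_1,\dots,f_N$ from $Y$ to $\Z_p$.  The span of $C_H$ is generated by
$\one$ and the differences of the rows.  Hence,
\begin{equation}\label{eq:span}
\langle C_H\rangle=\bigl\{(\xi(f_1)+\lambda,\dots,\xi(f_N)+\lambda):\
\xi\in\cD(Y),\ \lambda\in\Z_p\bigr\}.
\end{equation}

Let $\zeta$ be a complex primitive $p$th root of unity.  A vector $\ww$ is
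balanced if and only if $\sum_i\zeta^{w_i}=0$.  Thus, a square matrix $H$ is a
GH matrix if and only if the complex matrix $(\zeta^{H_{ij}})$ has orthogonal
rows.  In particular, the transpose of a GH matrix is a GH matrix.

\begin{lemma}\label{lem:factor}
Let $C$ be a GH code of length $N$ and rank $d+1$.  Then, there are sets
$X,Y\subseteq\Z_p^d$ of size $N$ such that $(y\cdot x)_{y\in Y,\,x\in X}$ is a
GH matrix, and $\langle C\rangle$ consists of the restrictions to $X$ of the
affine functions on $\Z_p^d$.
\end{lemma}

\begin{proof}
The codewords whose first entry is $0$ are the rows of a GH matrix.  Its row
space is a complement of $\langle\one\rangle$ in $\langle C\rangle$, so it has
dimension $d$.  Write this matrix as the product of an $N\times d$ matrix and a
$d\times N$ matrix.  Let $Y$ be the set of rows of the first factor, and let
$X$ be the set of columns of the second one.  Both sets have size $N$, because
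a GH matrix has distinct rows and distinct columns.  The description of
$\langle C\rangle$ follows, since $Y$ spans $\Z_p^d$.
\end{proof}

The next lemma is the generalized Kronecker sum \cite{DRV}, which is known as
Di\c{t}\u{a}'s construction for complex Hadamard matrices \cite{Dita}.

\begin{lemma}\label{lem:glue}
Let $S=(S(u,v))$ be a GH matrix.  For each column index $v$ of $S$, let
$H_v=(H_v(y,x))$ be a GH matrix whose rows are indexed by a set $Y$
independent of $v$.  Then, the matrix with entry $S(u,v)+H_v(y,x)$ in the row
$(u,y)$ and the column $(v,x)$ is a GH matrix.
\end{lemma}

\begin{proof}
Consider two different rows $(u,y)$ and $(u',y')$.  If $y\neq y'$, their
difference is balanced on the columns with a fixed $v$.  If $y=y'$, it is the
difference of two rows of $S$, with every entry repeated $|Y|$ times.
\end{proof}

We say that this matrix is obtained by gluing the matrices $H_v$ along $S$.

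For $u\in\Z_{p^s}$, let $u_0,\dots,u_{s-1}$ be its digits in base $p$.  The
Gray map $\phi_s$ of \cite{Carlet,GS} sends $u$ to the vector indexed by
$h=(h_0,\dots,h_{s-2})\in\Z_p^{s-1}$ with entries
\begin{equation}\label{eq:gray}
\phi_s(u)_h=u_{s-1}+\sum_{j=0}^{s-2}h_ju_j.
\end{equation}
We write $\Phi_s$ for the map which applies $\phi_s$ to every entry of a
vector.  By \eqref{eq:gray}, the difference $\phi_s(u)-\phi_s(u')$ is
$\lambda\one$ if $u-u'=\lambda p^{s-1}$, and it is balanced if $u-u'$ is not a
multiple of $p^{s-1}$.

Let $t_1\geq1$ and $t_2,\dots,t_s\geq0$, and put $T_j=p^{j-1}\Z_{p^s}$.  The
matrix $A^{t_1,\dots,t_s}$ has one column for each
$$
\zz\in\{1\}\times T_1^{t_1-1}\times T_2^{t_2}\times\cdots\times T_s^{t_s}.
$$
The image under $\Phi_s$ of the group generated by its rows is denoted by
$H^{t_1,\dots,t_s}$.  As in \cite{Bhunia}, we index the coordinates of this
code by the pairs $(\zz,h)$.

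\begin{theorem}[\cite{FVV,BFV}]\label{thm:recursive}
The code $H^{t_1,\dots,t_s}$ is a GH code of length $p^t$, where
$t+1=\sum_{j=1}^s(s-j+1)t_j$.
\end{theorem}

\section{The simplex dimension}\label{sec:sigma}

In this section, we introduce the invariant studied in the paper, and we bound
it for a glued matrix.

\begin{definition}\label{def:sigma}
A subspace of $\Z_p^N$ is a \emph{simplex subspace} if all its nonzero vectors
have weight $N(p-1)/p$.  The \emph{simplex dimension} $\sigma(C)$ of a code $C$
is the largest dimension of a simplex subspace contained in $\langle C\rangle$.
\end{definition}

The name comes from Bonisoli's theorem \cite{Bonisoli}, by which such a
subspace is equivalent to a repeated simplex code with some zero coordinates
added.  We will not need this fact.

\begin{lemma}\label{lem:sigma}
The following statements hold.
\begin{enumerate}
\item[(i)] Equivalent codes have the same simplex dimension.
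\item[(ii)] A simplex subspace of $\Z_p^N$ of dimension $k$ vanishes
identically at exactly $N/p^k$ coordinates.
\item[(iii)] If $C$ has length $p^t$, then $\sigma(C)\leq t$.  If
$\langle C\rangle$ contains a copy of $R_t$, then $\sigma(C)=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since a code contains $\zero$, its span is generated by the differences of its
codewords.  Hence, the spans of two equivalent codes differ by a monomial map,
which preserves weights.  This proves (i).  For (ii), let $N_0$ be the number
of such coordinates.  Adding the weights of all the vectors of the subspace, we
get $(N-N_0)p^{k-1}(p-1)=(p^k-1)N(p-1)/p$, so $N_0=N/p^k$.  This gives the
first part of (iii).  The second part follows from (i), because the linear
functions form a simplex subspace of $R_t$ of dimension $t$.
\end{proof}

Every GH code of length $N>1$ has $\sigma(C)\geq1$.  For $p=2$ and $N\geq4$, we
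have $\sigma(C)\geq2$, since any two different nonzero codewords with first
entry $0$ generate a simplex subspace.

\begin{lemma}\label{lem:reduction}
Let $H$ be obtained by gluing GH matrices $H_v$, with rows indexed by $Y$,
along the matrix $(u\cdot v)_{u,v\in\Z_p^c}$.  Let $E$ be the space of the
vectors whose entry at $(v,x)$ is $\xi(H_v(\cdot,x))+\lambda$, where
$\xi\in\cD(Y)$ and $\lambda\in\Z_p$.  Then,
$$
\rank(C_H)\leq c+\dim E\quad\text{and}\quad\sigma(C_H)\leq c+\sigma(E).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:span}, every vector of $\langle C_H\rangle$ is the sum of a vector
of $E$ and a vector whose entry at $(v,x)$ is $\eta\cdot v$, for some
$\eta\in\Z_p^c$.  Therefore, if $W$ is any subspace of $\langle C_H\rangle$,
then $W\cap E$ has codimension at most $c$ in $W$.
\end{proof}

\section{Codes whose span contains the linear code}\label{sec:positive}

In this section, we show that the answer to the question is positive for the
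codes $H^{t_1,\dots,t_s}$ and for all the GH codes of very small rank.

\begin{proposition}\label{prop:recursive}
The span of a code $H^{t_1,\dots,t_s}$ of length $p^t$ contains a copy of
$R_t$.
\end{proposition}

\begin{proof}
Let $\ww_1=\one,\ww_2,\dots$ be the rows of $A^{t_1,\dots,t_s}$.  Put $j_1=1$
and, for $i\geq2$, let $j_i$ be such that the entries of $\ww_i$ run over
$T_{j_i}$.  There are $t+1$ codewords $\Phi_s(p^a\ww_i)$ with
$0\leq a\leq s-j_i$, and one of them is $\Phi_s(p^{s-1}\ww_1)=\one$.  We claim
that the values of the other $t$ at a coordinate $(\zz,h)$ determine this
coordinate.

For $a\leq s-2$, the value of $\Phi_s(p^a\ww_1)$ is $h_a$, so $h$ is
determined.  For $i\geq2$, the value of $\Phi_s(p^a\ww_i)$ is the digit of
$z_i$ of index $s-1-a$, plus a combination of the lower digits of $z_i$ with
coefficients taken from $h$.  The digits of $z_i$ of index less than $j_i-1$
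are zero.  Hence, taking $a=s-j_i,\dots,1,0$, we recover all the digits of
$z_i$, which proves the claim.  Therefore, these $t$ codewords define a
bijection from the set of coordinates onto $\Z_p^t$.  Together with $\one$,
they generate a copy of $R_t$.
\end{proof}

The binary case of the next result uses a third moment, as in the proof of the
bound on correlation immunity in \cite{FDF}.

\begin{proposition}\label{prop:small}
Let $C$ be a GH code of length $p^t$.  Assume that $\rank(C)\leq t+2$, or that
$p=2$ and $\rank(C)\leq t+3$.  Then, $\langle C\rangle$ contains a copy of
$R_t$.
\end{proposition}

\begin{proof}
Let $d$, $X$ and $Y$ be as in Lemma \ref{lem:factor}, and put
$F(a)=\sum_{y\in Y}\zeta^{a\cdot y}$ for $a\in\Z_p^d$.  Since the transpose of
a GH matrix is a GH matrix, $F(x-x')=0$ for all different $x,x'\in X$.  It is
enough to find a subspace $T$ of dimension $d-t$ on which $F$ has no zeros.
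Indeed, $X$ is then mapped bijectively onto $\Z_p^d/T$, and the affine
functions which are constant on the cosets of $T$ give a copy of $R_t$.

If $d=t$, we take $T=\{\zero\}$.  If $d=t+1$, then $Y\neq\Z_p^d$, so
$F(a)\neq0$ for some $a\neq\zero$.  The values of $F$ at the nonzero multiples
of $a$ are Galois conjugates of $F(a)$, and we take $T=\langle a\rangle$.
Finally, let $p=2$ and $d=t+2$.  The function
$$
f(y)=2^{-d}\sum_{a\neq\zero}F(a)(-1)^{a\cdot y}
$$
equals $3/4$ on $Y$ and $-1/4$ outside $Y$.  As $|Y|=2^d/4$, we have
$\sum_yf(y)^3\neq0$.  Expanding the cube, we find nonzero vectors $a,a',a''$
with $a+a'+a''=\zero$ and $F(a)F(a')F(a'')\neq0$.  We take
$T=\{\zero,a,a',a''\}$.
\end{proof}

\section{Binary counterexamples of smallest rank}\label{sec:binary}

In this section, $p=2$, and we show that Proposition \ref{prop:small} cannot be
improved.

Let $Y=\Z_7\cup\{\infty\}$, and let $\theta:Y\rightarrow\Z_2^3$ be the
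following bijection.
$$
\begin{array}{c|cccccccc}
y&\infty&0&1&2&3&4&5&6\\ \hline
\theta(y)&000&100&010&110&001&011&101&111
\end{array}
$$
For $a\in\Z_7$, we put $\theta_a(y)=\theta(y-a)$, where $\infty-a=\infty$.  We
identify the elements of $\cD(Y)$ with the subsets of $Y$ of even size.  Since
the vectors of $\Z_2^3$ add up to zero, $\xi(\theta_a)$ does not change when
$\xi$ is replaced by its complement.

\begin{lemma}\label{lem:cover}
If $\xi\subseteq Y$ has size $0$, $4$ or $8$, then $\xi(\theta_a)=\zero$ for
some $a\in\Z_7$.
\end{lemma}

\begin{proof}
The sizes $0$ and $8$ are clear.  If $|\xi|=4$, we may assume that $\xi$
consists of $\infty$ and a triple of $\Z_7$.  The values of $\theta$ add up to
zero on each of the triples
$$
\{0,1,2\},\quad\{0,3,5\},\quad\{2,3,6\},\quad\{1,5,6\},\quad\{1,3,4\}.
$$
Their cyclic sequences of gaps are $(1,1,5)$, $(3,2,2)$, $(1,3,3)$, $(4,1,2)$
and $(2,1,4)$, and no two of these differ by a rotation.  Hence, the translates
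of these five triples are all the $35$ triples of $\Z_7$.
\end{proof}

\begin{theorem}\label{thm:binary}
Let $t\geq6$.  Then, there is a binary Hadamard code of length $2^t$ and rank
$t+4$ whose span contains no copy of $R_t$.
\end{theorem}

\begin{proof}
Put $c=t-3$, and choose a surjective map $a:\Z_2^c\rightarrow\Z_7$.  By Lemma
\ref{lem:glue}, the matrix $H$ with entries
$$
H\bigl((u,y),(v,x)\bigr)=u\cdot v+\theta_{a(v)}(y)\cdot x,
\qquad u,v\in\Z_2^c,\quad y\in Y,\quad x\in\Z_2^3,
$$
is a GH matrix of order $2^t$.  The space $E$ of Lemma \ref{lem:reduction}
consists of the vectors with entries $\xi(\theta_{a(v)})\cdot x+\lambda$.  Its
dimension is at most $7$, since complementary sets give the same vector.  On
the eight coordinates with a fixed $v$, such a vector is balanced if
$\xi(\theta_{a(v)})\neq\zero$, and it is constantly $\lambda$ otherwise.
Hence, its weight is $2^{t-1}$ only if $\xi(\theta_{a(v)})\neq\zero$ for every
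$v$.  By Lemma \ref{lem:cover}, this requires $|\xi|\in\{2,6\}$.

Assume that $E$ contains a simplex subspace of dimension $3$, with a basis
given by sets $\xi_1,\xi_2,\xi_3$.  Taking complements, we may assume that they
all have size $2$.  Each of the seven nontrivial sums of these sets has size
$2$ or $6$.  In particular, any two of them meet in exactly one point, so they
form a triangle or a star.  Then, $\xi_1+\xi_2+\xi_3$ has size $0$ or $4$,
which is a contradiction.

Therefore, $\sigma(E)\leq2$.  Lemma \ref{lem:reduction} gives
$\sigma(C_H)\leq t-1$ and $\rank(C_H)\leq t+4$.  By Lemma \ref{lem:sigma}, the
span contains no copy of $R_t$.  By Proposition \ref{prop:small}, the rank is
exactly $t+4$.
\end{proof}

\section{\texorpdfstring{$\Z_{p^s}$}{Zps}-linear counterexamples}
\label{sec:additive}

In this section, we show that Proposition \ref{prop:recursive} does not extend
to all the $\Z_{p^s}$-linear GH codes.  We fix $s\geq3$ and $m\geq s+2$, and we
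put
$$
\omega=1+p^{s-2},\qquad G=\Z_{p^s}^m,\qquad
\cZ=\{1\}\times\Z_{p^s}^{m-1},\qquad D=\{0\}\times\Z_{p^s}^{m-1}.
$$
For $\xi\in\Z_p^G$ and $\zz\in G$, let
$\mathbf f(\xi,\zz)=\sum_{x\in G}\xi_x\,\phi_s(x\cdot\zz)$.  For
$0\leq j\leq s-1$, let $F_j(\zz)$ be the linear form
$$
F_j(\zz):\ \xi\longmapsto\sum_{x\in G}\xi_x\,(x\cdot\zz)_j,
$$
where $(x\cdot\zz)_j$ is the digit of index $j$.  By \eqref{eq:gray},
$\mathbf f(\xi,\zz)=\zero$ if and only if all the forms
$F_0(\zz),\dots,F_{s-1}(\zz)$ vanish at $\xi$.  The form $F_0(\zz)$ depends
only on $\zz$ modulo $p$, and it depends linearly on it.  Moreover,
\begin{equation}\label{eq:shift}
F_i(\zz+p^j\dd)=F_i(\zz)\ \text{ for } i<j,\qquad
F_j(\zz+p^j\dd)=F_j(\zz)+F_0(\dd).
\end{equation}

\begin{lemma}\label{lem:carry}
Let $W$ be a subspace of $\Z_p^G$.  Assume that, for all $\xi\in W$ and
$\zz\in\cZ$, the equality $\mathbf f(\xi,\zz)=\zero$ implies
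$\mathbf f(\xi,\omega\zz)=\zero$.  Then, the restrictions to $W$ of the forms
$F_0(\dd)$, with $\dd\in D$, form a space of dimension at most $s$.
\end{lemma}

\begin{proof}
We regard all the forms as elements of the dual space $W^*$, and we assume that
$\dim F_0(D)>s$.  This has the following consequence.  Let $U$ be a subspace of
$W^*$ of dimension at most $s-1$, and let $e,e'\in W^*$.  Then,
\begin{equation}\label{eq:eliminate}
e\in U+\langle e'+F_0(\dd)\rangle\ \text{ for all }\dd\in D
\quad\Longrightarrow\quad e\in U.
\end{equation}
Indeed, if $e\notin U$, then all the forms $e'+F_0(\dd)$ lie in
$U+\langle e\rangle$.  This space then contains $F_0(D)$, although its
dimension is at most $s$.

For two digits $a$ and $b$, let $\kappa(a,b)=\lfloor(a+b)/p\rfloor$ be their
carry.  Since $\omega u=u+p^{s-2}u_0+p^{s-1}u_1$ in $\Z_{p^s}$, the digit of
$\omega u$ of index $s-1$ is $u_{s-1}+u_1+\kappa(u_{s-2},u_0)$ modulo $p$.
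Hence, $F_{s-1}(\omega\zz)=F_{s-1}(\zz)+F_1(\zz)+Q(\zz)$, where
$$
Q(\zz):\ \xi\longmapsto\sum_{x\in G}\xi_x\,
\kappa\bigl((x\cdot\zz)_{s-2},(x\cdot\zz)_0\bigr).
$$
By hypothesis, $F_{s-1}(\omega\zz)$ vanishes on the common kernel in $W$ of the
forms $F_j(\zz)$.  Thus,
$Q(\zz)\in\langle F_0(\zz),\dots,F_{s-1}(\zz)\rangle$ for every $\zz\in\cZ$.
We replace $\zz$ by $\zz+p^{s-1}\dd$, which does not change $Q(\zz)$.  By
\eqref{eq:shift} and \eqref{eq:eliminate}, we obtain
\begin{equation}\label{eq:Q}
Q(\zz)\in\langle F_0(\zz),\dots,F_{s-2}(\zz)\rangle\quad\text{for every }
\zz\in\cZ.
\end{equation}

Next, we fix $\dd\in D$, and we add the forms $Q(\zz+ap^{s-2}\dd)$ for
$0\leq a\leq p-1$.  Since $s\geq3$, the digit of $x\cdot(\zz+ap^{s-2}\dd)$ of
index $0$ does not depend on $a$.  The digit of index $s-2$ is constant if $p$
divides $x\cdot\dd$, and it takes every value once otherwise.  As
$\sum_{a=0}^{p-1}\kappa(a,b)=b$, the sum is the form
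$$
R(\zz,\dd):\ \xi\longmapsto\sum_{x\in G}\xi_x\,(x\cdot\zz)(x\cdot\dd)^{p-1},
$$
which depends only on $\zz$ and $\dd$ modulo $p$.  By \eqref{eq:Q} and
\eqref{eq:shift}, it lies in
$\langle F_0(\dd),F_0(\zz),\dots,F_{s-2}(\zz)\rangle$.  For $j=s-2,\dots,1$ in
turn, we replace $\zz$ by $\zz+p^j\dd'$, with $\dd'\in D$, and we apply
\eqref{eq:eliminate} with
$U=\langle F_0(\dd),F_0(\zz),\dots,F_{j-1}(\zz)\rangle$.  This gives
\begin{equation}\label{eq:R}
R(\zz,\dd)\in\langle F_0(\zz),F_0(\dd)\rangle\quad\text{for all }
\zz\in\cZ\text{ and }\dd\in D.
\end{equation}

From now on, we reduce the vectors of $G$ modulo $p$, and we take the forms
modulo $\langle F_0(1,0,\dots,0)\rangle$.  Since $R$ is linear in its first
argument, \eqref{eq:R} then holds for all $\zz,\dd\in D$.  In this quotient,
$F_0(D)$ has dimension at least $s\geq3$.  Choose a subspace $D_0$ of $D$, with
basis $\mathbf b_1,\mathbf b_2,\mathbf b_3$, on which $F_0$ is injective, and
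identify $D_0$ with $F_0(D_0)$.  For $\dd\in D_0$, the map
$\zz\mapsto R(\zz,\dd)$ is an endomorphism of $D_0$.  The entries of its matrix
$M(\dd)$ are homogeneous polynomials of degree $p-1$ in the coordinates of
$\dd$.

Let $\dd\neq\zero$.  This endomorphism fixes $\dd$, because
$R(\dd,\dd)=F_0(\dd)$.  By \eqref{eq:R}, it maps every one-dimensional subspace
of $D_0/\langle\dd\rangle$ into itself, so it acts on this plane as a scalar.
If $\dd\in\langle\mathbf b_1,\mathbf b_2\rangle$, the scalar is $M(\dd)_{33}$.
Therefore, the polynomial $\operatorname{tr}M(\dd)-2M(\dd)_{33}$ takes the
value $1$ at the $p^2-1$ nonzero vectors of
$\langle\mathbf b_1,\mathbf b_2\rangle$, and the value $0$ at $\zero$.  However,
the values on $\Z_p^2$ of a polynomial of degree less than $2(p-1)$ add up to
zero.  This contradiction proves the lemma.
\end{proof}

\begin{theorem}\label{thm:additive}
Let $s\geq3$, $m\geq s+2$ and $c\geq sp^{s(m-1)}$, and put $t=sm+c-1$.  Then,
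there is a $\Z_{p^s}$-linear GH code $C$ of length $p^t$ with
$$
\sigma(C)\leq t-(m-s-1).
$$
In particular, $\langle C\rangle$ contains no copy of $R_t$.
\end{theorem}

\begin{proof}
Let $\zz^{(1)},\dots,\zz^{(n)}$ be the elements of $\cZ$, so that $c\geq sn$.
The columns of $A^{m,0,\dots,0,c}$ are the vectors $(\zz^{(i)},p^{s-1}v)$ with
$v\in\Z_p^c$.  For each $i$, we multiply exactly $p^{s(i-1)}$ of the columns
$(\zz^{(i)},p^{s-1}v)$ by the unit $\omega$.  Let $C$ be the image under
$\Phi_s$ of the group generated by the rows of the new matrix.

Multiplication by $\omega$ fixes the multiples of $p^{s-1}$ and permutes the
other elements of $\Z_{p^s}$.  Hence, every symbol occurs equally often in
$\phi_s(u)-\phi_s(u')$ and in $\phi_s(\omega u)-\phi_s(\omega u')$.  By Theorem
\ref{thm:recursive}, $C$ has $p^{t+1}$ codewords, it is invariant under the
addition of $\one$, and the difference of any two codewords is constant or
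balanced.  Thus, $C$ is a GH code.

Let $E$ be the span of the codewords coming from combinations of the first $m$
rows.  The last $c$ rows only add a linear function of $v$ to a codeword, so
$E$ has codimension at most $c$ in $\langle C\rangle$, and
$\sigma(C)\leq c+\sigma(E)$.  Each $\xi\in\Z_p^G$ gives a vector of $E$, whose
weight is
\begin{equation}\label{eq:weight}
p^c\sum_{i=1}^n\wt\bigl(\mathbf f(\xi,\zz^{(i)})\bigr)
+\sum_{i=1}^np^{s(i-1)}\Delta_i(\xi),
\end{equation}
where $\Delta_i(\xi)=\wt(\mathbf f(\xi,\omega\zz^{(i)}))
-\wt(\mathbf f(\xi,\zz^{(i)}))$.  Every vector of $E$ arises in this way.

Put $k=\sigma(E)$.  There is a subspace $W$ of $\Z_p^G$ of dimension $k$ such
that \eqref{eq:weight} equals $p^{t-1}(p-1)$ for every nonzero $\xi\in W$.  For
such a $\xi$, the second sum in \eqref{eq:weight} is divisible by $p^{sn}$.
Since $|\Delta_i(\xi)|<p^s$, we obtain successively that
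$\Delta_1(\xi),\dots,\Delta_n(\xi)$ are zero.  Hence, $W$ satisfies the
hypothesis of Lemma \ref{lem:carry}.  Moreover, by \eqref{eq:weight}, the
vectors $(\mathbf f(\xi,\zz))_{\zz\in\cZ}$, with $\xi\in W$, form a simplex
subspace of dimension $k$ and length $p^{sm-1}$.

By Lemma \ref{lem:sigma}, this subspace vanishes at exactly $p^{sm-1-k}$
coordinates $(\zz,h)$.  By \eqref{eq:shift}, the set of these coordinates is
invariant under $(\zz,h)\mapsto(\zz+p^{s-1}\dd,h)$ whenever $\dd\in D$ and
$F_0(\dd)$ vanishes on $W$.  By Lemma \ref{lem:carry}, there are at least
$p^{m-1-s}$ such vectors $\dd$ modulo $p$.  Therefore, $sm-1-k\geq m-1-s$, and
$\sigma(C)\leq c+k\leq t-(m-s-1)$.
\end{proof}

\begin{remark}\label{rem:units}
By Proposition \ref{prop:recursive} and Lemma \ref{lem:sigma}, the code $C$
above is not equivalent to any code $H^{t_1,\dots,t_{s'}}$.  Thus, for
$s\geq3$, multiplying coordinates of an additive code by units can change the
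equivalence class of its Gray map image.  In particular, the statement recalled
in \cite{Bhunia,WS}, that the recursive construction gives all the
$\Z_{2^s}$-linear Hadamard codes up to equivalence, does not hold for the
equivalence of the binary images.  This does not affect the classification of
the codes $H^{t_1,\dots,t_s}$ in \cite{Bhunia}, nor their ranks in \cite{WS}.
\end{remark}

\section{A family of permutations}\label{sec:perm}

The proof of Theorem \ref{thm:binary} uses seven bijections $\theta_a$ such
that every large subspace contains a nonzero $\xi$ with $\xi(\theta_a)=\zero$
for some $a$.  In this section, we find a family with this property on
arbitrarily large sets.  It is essential that the family spans a space whose
dimension is only logarithmic in the size of the set.

Let $q=p^\tau$ and $A=\F_q^3$, and let $y_1,y_2,y_3$ be the coordinate
functions on $A$.  Below, $(i,j,l)$ runs over $(1,2,3)$, $(2,3,1)$ and
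$(3,1,2)$, and $a,a',a''$ run over $\F_q$.  Let $\Pi$ be the set of the maps
from $A$ to $A$ of the form
\begin{equation}\label{eq:first}
\bigl(y_i,\ y_j+ay_i^n,\ y_l+a'y_i^n\bigr),\quad\text{where }2\leq n\leq5,
\end{equation}
or of the form
\begin{equation}\label{eq:second}
\bigl(g,\ g',\ y_i+a''gg'\bigr),\quad\text{where }\ g=y_j+f+ay_i\ \text{ and }\
g'=y_l+f'+a'y_i,
\end{equation}
with $f\in\{0,y_i^2\}$ and $f'\in\{0,y_i^2,y_i^3,\dots,y_i^{p+1}\}$.  All these
maps are bijections, since the image of a point determines first $y_i$, and
then $y_j$ and $y_l$.  Their number satisfies
\begin{equation}\label{eq:size}
|\Pi|\leq12q^2+6(p+1)q^3\leq p^5q^3.
\end{equation}

Let $P$ be the space of functions from $A$ to $\F_q$ spanned over $\F_q$ by
$$
y_i^n\ \ (1\leq n\leq p+3),\qquad y_i^ny_j\ \ (1\leq n\leq p+1),\qquad
y_i^2y_l.
$$
It has dimension at most $6p+15$, and it contains the components of every
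$\pi\in\Pi$.  Each $\xi\in\cD(A)$ defines an $\F_q$-linear form
$f\mapsto\xi(f)$ on $P$.  Let $\Lambda$ be the set of these forms, which we
still denote by $\xi$.  It is a vector space over $\Z_p$, and
\begin{equation}\label{eq:Lambda}
\dim\Lambda\leq(6p+15)\tau.
\end{equation}
We say that $\xi\in\Lambda$ \emph{kills} $\pi\in\Pi$ if $\xi(\pi)=\zero$, that
is, if $\xi$ vanishes on the three components of $\pi$.

\begin{lemma}\label{lem:moments}
Assume that $\xi\in\Lambda$ kills no element of $\Pi$.  Fix $i$, and put
$m_0=0$ and $m_n=\xi(y_i^n)$ for $1\leq n\leq p+3$.  Then, either
$m_1=\cdots=m_5=0$, or there are different $\alpha,\beta\in\F_{q^2}$ and a
nonzero $\gamma\in\Z_p$ such that
$$
m_n=\gamma(\alpha^n-\beta^n)\quad\text{for }0\leq n\leq5.
$$
\end{lemma}

\begin{proof}
Assume first that $m_1=0$.  If $m_n\neq0$ for some $n$ with $2\leq n\leq5$, we
can choose $a$ and $a'$ so that $\xi$ kills the map \eqref{eq:first}.  Hence,
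$m_1=\cdots=m_5=0$.

Assume now that $m_1\neq0$.  For each $f$ in \eqref{eq:second}, there is a
unique $a$ with $\xi(g)=0$, and we denote the resulting function $g$ by $g_f$.
We define $g'_{f'}$ in the same way.  Then, $\xi(g_fg'_{f'})=0$ for all $f$ and
$f'$, since otherwise $\xi$ would kill the map \eqref{eq:second} for a suitable
$a''$.  For $2\leq n\leq p+1$, we have
$$
g_{y_i^2}-g_0=y_i^2-\frac{m_2}{m_1}y_i\quad\text{and}\quad
g'_{y_i^n}-g'_0=y_i^n-\frac{m_n}{m_1}y_i.
$$
Hence, $\xi$ vanishes on the product of these two functions.  That is,
$$
m_{n+2}=Sm_{n+1}-Tm_n,\quad\text{where }\ S=\frac{m_2}{m_1}\ \text{ and }\
T=\frac{Sm_2-m_3}{m_1}.
$$
By the definition of $S$ and $T$, this also holds for $n=0$ and $n=1$.  Let
$\alpha,\beta\in\F_{q^2}$ be the roots of $X^2-SX+T$.  By induction,
$$
m_n=m_1\bigl(\alpha^{n-1}+\alpha^{n-2}\beta+\cdots+\beta^{n-1}\bigr)
\quad\text{for }1\leq n\leq p+3.
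$$
For $n=p$, this reads $m_p=m_1(\alpha-\beta)^{p-1}$.  On the other hand,
$m_p=m_1^p$, because $\xi$ comes from a vector with entries in $\Z_p$.
Therefore, $\alpha\neq\beta$, and $\gamma=m_1/(\alpha-\beta)$ satisfies
$\gamma^{p-1}=1$.  The statement follows, since $p+3\geq5$.
\end{proof}

By a line, we mean a one-dimensional subspace over $\Z_p$.

\begin{proposition}\label{prop:kill}
Let $W$ be a subspace of $\Lambda$ of dimension $k\geq7$.  Then, at least
$p^{k-7}$ lines of $W$ are generated by a form which kills some element of
$\Pi$.
\end{proposition}

\begin{proof}
We first show that, if no nonzero form of a subspace $U$ of $\Lambda$ kills an
element of $\Pi$, then $\dim U\leq6$.  Consider vectors $\delta$ over $\Z_p$
indexed by $\F_{q^2}$, and their six moments
$\sum_\alpha\delta_\alpha\alpha^n$, with $0\leq n\leq5$ and $0^0=1$.  By the
Vandermonde determinant, a vector of weight at most $6$ whose moments all
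vanish is zero.

Fix $i$.  By Lemma \ref{lem:moments}, for every $\xi\in U$ there is a vector
$\delta_i(\xi)$ of weight $0$ or $2$ with moments $m_0,\dots,m_5$.  By the
previous paragraph, this vector is unique, and
$\delta_i(\xi+\xi')=\delta_i(\xi)+\delta_i(\xi')$.  Thus, $\delta_i(U)$ is a
linear code whose nonzero codewords all have weight $2$.  Let $r\geq1$ be its
dimension, if it is not zero.  The sum of its weights is $2(p^r-1)$, and every
coordinate contributes a multiple of $p^{r-1}$ to this sum.  Hence, $r\leq2$.
If $\delta_1(\xi)=\delta_2(\xi)=\delta_3(\xi)=\zero$, then $\xi$ kills the
identity map, which belongs to $\Pi$, and so $\xi=0$.  Therefore,
$\dim U\leq6$.

It follows that every subspace of $W$ of dimension $7$ contains one of the
lines in the statement.  A given line lies in a proportion
$(p^7-1)/(p^k-1)\leq p^{7-k}$ of these subspaces, so there are at least
$p^{k-7}$ such lines.
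\end{proof}

\section{Codes with bounded simplex dimension}\label{sec:main}

We can now construct the codes of the main result.  Let $t\geq164$, and write
$t=c+9\tau$ with $2\leq c\leq10$ and $\tau\geq18$.  We keep the notation of
Section \ref{sec:perm}, and we denote by $\Tr$ the trace from $\F_q$ to $\Z_p$.

We fix a surjective map $b:\Z_p^c\rightarrow\{1,2,3\}$.  We also fix a map
$x\mapsto\pi_x$ from $\F_q^6$ to $\Pi$ which takes every value at least
$q^3/p^5$ times.  It exists by \eqref{eq:size}.  For $v\in\Z_p^c$ and
$x\in\F_q^6$, we choose $\varrho_{v,x}\in P$ uniformly at random, all these
choices being independent.

For $\yy=(\yy^1,\yy^2,\yy^3)\in A^3$ and $1\leq b\leq3$, let
$\check\yy^b\in\F_q^6$ be obtained from $\yy$ by deleting $\yy^b$.  Let $H$ be
the matrix with rows $(u,\yy)\in\Z_p^c\times A^3$, columns
$(v,x,x')\in\Z_p^c\times\F_q^6\times\F_q^3$, and entries
\begin{equation}\label{eq:H}
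u\cdot v+\Tr\bigl(x\cdot\check\yy^b+x'\cdot\pi_x(\yy^b)
+\varrho_{v,x}(\yy^b)\bigr),\quad\text{where } b=b(v).
\end{equation}
For fixed $v$ and $x$, the last two terms inside the trace give a GH matrix
with rows $\yy^b$ and columns $x'$, because $\pi_x$ is a bijection.  Gluing
these matrices along $(\Tr(x\cdot\check\yy^b))$, we get a GH matrix $H_v$ with
rows indexed by $A^3$.  Gluing the matrices $H_v$ along $(u\cdot v)$, we get
$H$.  Hence, $H$ is always a GH matrix of order $p^t$.

Let $V=\Lambda^3\times\Z_p$.  For $w=(\xi^1,\xi^2,\xi^3,\lambda)\in V$, let
$\cc(w)$ be the vector whose entry at $(v,x,x')$ is
\begin{equation}\label{eq:word}
\lambda+\Tr\bigl(x\cdot\check\xi^b+x'\cdot\xi^b(\pi_x)
+\xi^b(\varrho_{v,x})\bigr),\quad\text{where } b=b(v).
\end{equation}
Here, $\check\xi^b\in\F_q^6$ lists the values at $y_1,y_2,y_3$ of the two forms
other than $\xi^b$.  The map $\cc$ is linear over $\Z_p$.  The space $E$ of
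Lemma \ref{lem:reduction} is contained in $\cc(V)$.  Indeed, a vector
$\xi\in\cD(A^3)$ defines three forms $\xi^b\in\Lambda$ by
$\xi^b(f)=\sum_\yy\xi_\yy f(\yy^b)$, and \eqref{eq:H} then gives
\eqref{eq:word}.  Note that the map $\cc$ is random, but the space $V$ is not.

\begin{lemma}\label{lem:probability}
Let $1\leq b\leq3$, and let $W$ be a subspace of $V$ of dimension $19$ on which
the projection $w\mapsto\xi^b$ is injective.  Then, the probability that
$\wt(\cc(w))=p^{t-1}(p-1)$ for every nonzero $w\in W$ is at most
$q^{-p^{12}/2}$.
\end{lemma}

\begin{proof}
Fix $v$ with $b(v)=b$, and condition on the functions $\varrho_{v',x}$ with
$v'\neq v$.  For $\pi\in\Pi$, let $W_\pi$ be the subspace of all $w\in W$ such
that $\xi^b$ kills $\pi$.

Fix $x$, put $\pi=\pi_x$, and consider the $q^3$ coordinates $(v,x,x')$.  If
$w\notin W_\pi$, then $\cc(w)$ is balanced on them, whatever $\varrho_{v,x}$
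is.  If $w\in W_\pi$, then $\cc(w)$ is constant on them, with value
$$
\varphi_x(w)=\lambda+\Tr(x\cdot\check\xi^b)
+\Tr\bigl(\xi^b(\varrho_{v,x})\bigr).
$$
For every nonzero $w\in W_\pi$, the form $\xi^b$ is nonzero, so
$\Tr(\xi^b(f))\neq0$ for some $f\in P$.  Hence, the $\Z_p$-linear map from $P$
to $W_\pi^*$ which sends $f$ to $w\mapsto\Tr(\xi^b(f))$ is onto.  It follows
that $\varphi_x$ is uniformly distributed on $W_\pi^*$.  The forms $\varphi_x$
are independent as $x$ varies.

For $\varphi\in W_\pi^*$, let $e(\pi,\varphi)\in\mathbb Q^W$ be the indicator
function of $\{w\in W_\pi:\varphi(w)\neq0\}$.  We have shown that
\begin{equation}\label{eq:weights}
\bigl(\wt(\cc(w))\bigr)_{w\in W}=e_0+q^3\sum_{x\in\F_q^6}e(\pi_x,\varphi_x),
\end{equation}
where $e_0\in\mathbb Q^W$ is fixed.  Let $\ell$ be a line of $W_\pi$.  The
average of $e(\pi,\varphi)$ over all $\varphi\in W_\pi^*$, minus its average
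over the forms $\varphi$ vanishing on $\ell$, is $(p-1)/p$ times the indicator
function of $\ell\setminus\{0\}$.  By Proposition \ref{prop:kill}, the spaces
$W_\pi$ contain altogether at least $M=p^{12}$ different lines.  Hence, the
vectors $e(\pi,\varphi)$ span a space of dimension at least $M$.  We choose
linearly independent vectors $e_j=e(\pi^{(j)},\psi_j)$, for $1\leq j\leq M$.
Note that $\psi_j\neq0$.

Put $K=q^3/p^{17}$.  Since $MK=q^3/p^5$, there are disjoint sets
$X_1,\dots,X_M\subseteq\F_q^6$ of size $K$ such that $\pi_x=\pi^{(j)}$ for
$x\in X_j$.  Let $X'_j$ be the set of all $x\in X_j$ with
$\varphi_x\in\{0,\psi_j\}$, and put $N_j=|X'_j|$.  We condition on the sets
$X'_j$ and on all the forms $\varphi_x$ with $x$ outside them.  Then, the
numbers $n_j=|\{x\in X'_j:\varphi_x=\psi_j\}|$ are independent binomial
variables with parameters $N_j$ and $1/2$.  The vector \eqref{eq:weights} is a
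fixed vector plus $q^3\sum_jn_je_j$.  Since the $e_j$ are linearly independent,
at most one value of $(n_1,\dots,n_M)$ gives the required weights.  Its
conditional probability is at most
$$
\prod_{j=1}^M2^{-N_j}\binom{N_j}{\lfloor N_j/2\rfloor}
\leq\prod_{j=1}^M(N_j+1)^{-1/2}.
$$

Finally, the $N_j$ are independent binomial variables with parameters $K$ and
$r_j=2/|W_{\pi^{(j)}}|\geq p^{-19}$.  Since $\tau\geq18$, we have
$Kr_j\geq q^3/p^{36}\geq q$, and so
$$
\mathbb E\Bigl(\frac1{N_j+1}\Bigr)
=\frac{1-(1-r_j)^{K+1}}{(K+1)r_j}\leq\frac1q.
$$
By the Cauchy--Schwarz inequality, the expectation of $(N_j+1)^{-1/2}$ is at
most $q^{-1/2}$.  Therefore, the probability in the statement is at most
$q^{-M/2}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $t\geq164$.  Then, there is a GH code $C$ over
$\Z_p$ of length $p^t$ with $\sigma(C)\leq64$ and $\rank(C)\leq(2p+5)t$.
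\end{theorem}

\begin{proof}
Let $C=C_H$, with $H$ given by \eqref{eq:H}.  By \eqref{eq:Lambda}, we have
$\dim V\leq(18p+45)\tau+1$.  Hence, Lemma \ref{lem:reduction} gives
$$
\rank(C)\leq c+1+9\tau(2p+5)\leq(2p+5)t.
$$

Assume that $\sigma(C)>64$.  Since $c\leq10$, Lemma \ref{lem:reduction} gives
$\sigma(E)\geq55$.  Thus, $V$ has a subspace $W'$ of dimension $55$ such that
$\wt(\cc(w))=p^{t-1}(p-1)$ for every nonzero $w\in W'$.  The vectors
$\cc(0,0,0,\lambda)$ are constant, so $W'$ projects injectively into
$\Lambda^3$.  Since $55>3\cdot18$, one of the three projections
$w\mapsto\xi^b$ has rank at least $19$ on $W'$.  Hence, the event of Lemma
\ref{lem:probability} occurs for some pair $(b,W)$.

The number of these pairs is at most $3|V|^{19}\leq q^{1+19(18p+46)}$.  For
every prime $p$, we have
$$
1+19(18p+46)<p^{12}/2.
$$
Indeed, this reads $1559<2048$ for $p=2$, and the quotient of the right-hand
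side by the left-hand side increases with $p$.  By Lemma
\ref{lem:probability}, the probability that $\sigma(C)>64$ is less than $1$,
which completes the proof.
\end{proof}

A set $X\subseteq\Z_p^d$ is called spectral if some set of characters of
$\Z_p^d$ restricts to an orthogonal basis of the space of complex functions on
$X$.  The simplest spectral sets of size $p^t$ are the transversals of a
subgroup of index $p^t$.  The next result shows how far from these a spectral
set of the same size can be.

\begin{corollary}\label{cor:spectral}
Let $t\geq164$.  Then, for some $d<(2p+5)t$, there is a spectral set of size
$p^t$ in $\Z_p^d$ which is not equally distributed among the cosets of any
subgroup of index greater than $p^{64}$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:factor} to the code $C$ of Theorem \ref{thm:main}.  The
characters given by $Y$ form an orthogonal basis on $X$, so $X$ is spectral.
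Assume that $X$ is equally distributed among the cosets of a subgroup $T$ of
index $p^k$.  Then, every nonzero linear form vanishing on $T$ is balanced on
$X$.  Hence, $k\leq\sigma(C)\leq64$.
\end{proof}

\section{Conclusions and further research}\label{sec:conclusions}

We have shown that the span of a GH code of length $p^t$ need not contain the
linear GH code of that length, nor any subcode of it of dimension greater than
an absolute constant.  Table \ref{tab:summary} collects our results on the
simplex dimension.

\begin{table}[!ht]
\small
\renewcommand{\arraystretch}{1.2}
\centering
\caption{The simplex dimension of GH codes of length $p^t$.}
\label{tab:summary}
\vspace{1.5mm}
\begin{tabular}{|l|l|l|}
\hline
codes & $\sigma(C)$ & reference\\
\hline\hline
all the codes $H^{t_1,\dots,t_s}$ & $t$ & Proposition \ref{prop:recursive}\\
\hline
all the codes of rank at most $t+2$ & $t$ & Proposition \ref{prop:small}\\
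\hline
all the binary codes of rank $t+3$ & $t$ & Proposition \ref{prop:small}\\
\hline
some binary codes of rank $t+4$, for $t\geq6$ & at most $t-1$
& Theorem \ref{thm:binary}\\ \hline
some $\Z_{p^s}$-linear codes, for $s\geq3$ & at most $t-(m-s-1)$
& Theorem \ref{thm:additive}\\ \hline
some codes of rank at most $(2p+5)t$, for $t\geq164$ & at most $64$
& Theorem \ref{thm:main}\\ \hline
\end{tabular}
\end{table}

Several questions remain.  First, we do not know the smallest possible simplex
dimension for large $t$.  For $p=2$, it lies between $2$ and $64$.  It would
also be good to replace the random choice in Theorem \ref{thm:main} by an
explicit one.  Second, we have not decided whether there is a binary
counterexample of length $32$, nor what the smallest rank of a counterexample
is when $p$ is odd.  Finally, in Theorem \ref{thm:additive}, the difference
$t-\sigma(C)$ is unbounded, but our lower bound on it is small compared with
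$t$.  We do not know how small $\sigma(C)/t$ can be for a $\Z_{p^s}$-linear GH
code.

{\small
\begin{thebibliography}{99}

\bibitem{AKbook}
E.~F. Assmus, Jr. and J.~D. Key.
\emph{Designs and Their Codes}.
Cambridge University Press, 1992.

\bibitem{AK}
E.~F. Assmus, Jr. and J.~D. Key.
Hadamard matrices and their designs: a coding-theoretic approach.
\emph{Trans. Amer. Math. Soc.}, 330:269--293, 1992.

\bibitem{Bhunia}
D.~K. Bhunia.
Full classification of $\mathbb{Z}_{p^s}$-linear generalized Hadamard codes.
arXiv:2610.18409, 2026.

\bibitem{BFV}
D.~K. Bhunia, C.~Fern\'andez-C\'ordoba, and M.~Villanueva.
On the linearity and classification of $\mathbb{Z}_{p^s}$-linear generalized
Hadamard codes.
\emph{Des. Codes Cryptogr.}, 90:1037--1058, 2022.

\bibitem{Bonisoli}
A.~Bonisoli.
Every equidistant linear code is a sequence of dual Hamming codes.
\emph{Ars Combin.}, 18:181--186, 1984.

\bibitem{Carlet}
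C.~Carlet.
$\mathbb{Z}_{2^k}$-linear codes.
\emph{IEEE Trans. Inform. Theory}, 44:1543--1547, 1998.

\bibitem{CK}
L.~L. Carpenter and J.~D. Key.
Reed--Muller codes and Hadamard designs from ovals.
\emph{J. Combin. Math. Combin. Comput.}, 22:79--85, 1996.

\bibitem{Dita}
P.~Di\c{t}\u{a}.
Some results on the parametrization of complex Hadamard matrices.
\emph{J. Phys. A}, 37:5355--5374, 2004.

\bibitem{DRV}
S.~T. Dougherty, J.~Rif\`a, and M.~Villanueva.
Ranks and kernels of codes from generalized Hadamard matrices.
\emph{IEEE Trans. Inform. Theory}, 62:687--694, 2016.

\bibitem{Erdos}
P.~Erd\H{o}s.
On a lemma of Littlewood and Offord.
\emph{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{FMM}
B.~Farkas, M.~Matolcsi, and P.~M\'ora.
On Fuglede's conjecture and the existence of universal spectra.
\emph{J. Fourier Anal. Appl.}, 12:483--494, 2006.

\bibitem{FVV}
C.~Fern\'andez-C\'ordoba, C.~Vela, and M.~Villanueva.
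On $\mathbb{Z}_{2^s}$-linear Hadamard codes: kernel and partial classification.
\emph{Des. Codes Cryptogr.}, 87:417--435, 2019.

\bibitem{FDF}
D.~G. Fon-Der-Flaass.
A bound on correlation immunity.
\emph{Sib. Elektron. Mat. Izv.}, 4:133--135, 2007.

\bibitem{GS}
M.~Greferath and S.~E. Schmidt.
Gray isometries for finite chain rings and a nonlinear ternary $(36,3^{12},15)$
code.
\emph{IEEE Trans. Inform. Theory}, 45:2522--2524, 1999.

\bibitem{Halasz}
G.~Hal\'asz.
Estimates for the concentration function of combinatorial number theory and
probability.
\emph{Period. Math. Hungar.}, 8:197--211, 1977.

\bibitem{HO}
N.~Hamada and H.~Ohmori.
On the BIB design having the minimum $p$-rank.
\emph{J. Combin. Theory Ser. A}, 18:131--140, 1975.

\bibitem{KM}
M.~N. Kolountzakis and M.~Matolcsi.
Tiles with no spectra.
\emph{Forum Math.}, 18:519--528, 2006.

\bibitem{Krotov}
D.~S. Krotov.
$\mathbb{Z}_4$-linear Hadamard and extended perfect codes.
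\emph{Electron. Notes Discrete Math.}, 6:107--112, 2001.

\bibitem{PRV05}
K.~T. Phelps, J.~Rif\`a, and M.~Villanueva.
Rank and kernel of binary Hadamard codes.
\emph{IEEE Trans. Inform. Theory}, 51:3931--3937, 2005.

\bibitem{PRV06}
K.~T. Phelps, J.~Rif\`a, and M.~Villanueva.
On the additive ($\mathbb{Z}_4$-linear and non-$\mathbb{Z}_4$-linear) Hadamard
codes: rank and kernel.
\emph{IEEE Trans. Inform. Theory}, 52:316--319, 2006.

\bibitem{Tao}
T.~Tao.
Fuglede's conjecture is false in 5 and higher dimensions.
\emph{Math. Res. Lett.}, 11:251--258, 2004.

\bibitem{WS}
X.~Wang and M.~Shi.
The rank of $\mathbb{Z}_{2^s}$-linear Hadamard codes.
arXiv:2610.34730, 2026.

\bibitem{Zhang}
T.~Zhang.
Both directions of Fuglede's conjecture fail in dimension two.
arXiv:2607.15632, 2026.

\end{thebibliography}
}
\end{document}
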